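# Optimal Linear Schemes for Secure Distributed Matrix Multiplication with Many Colluding Servers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study secure distributed matrix multiplication with $K$ row blocks, $L$ column blocks and $T$ colluding servers. When $T$ is at least a constant multiple of $KL$, we prove that the minimum number of servers over all linear schemes is exactly $2KL+2T-1$. The code $\mathsf{GASP}_{\rm big}$ is therefore optimal in this range among degree tables, cyclic tables, algebraic geometry codes and arbitrary function tables. The previous lower bounds were close to $KL+2T$, which left a factor of two in the achievable rate. A threshold on $T$ that is linear in $KL$ is necessary. The proof shows that a scheme with fewer servers would have to come from an algebraic curve, and that no curve supports such a scheme.

## I. Introduction

In secure distributed matrix multiplication (SDMM) [1], a user wants the product of two matrices $A$ and $B$ over a finite field. The work is done by $N$ servers that follow the protocol, and no $T$ of them may learn anything about $A$ or $B$. Under the outer product partitioning, $A$ is cut into row blocks $A_1,\dots,A_K$ and $B$ into column blocks $B_1,\dots,B_L$. The user needs all $KL$ products $A_iB_j$.

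In a *linear scheme*, server $z$ receives
$$\tilde A_z=\sum_i a_i(z)A_i+\sum_i r_i(z)R_i,\qquad \tilde B_z=\sum_j b_j(z)B_j+\sum_j s_j(z)S_j \tag{1}$$
and returns $\tilde A_z\tilde B_z$. The masks $R_i,S_j$ are independent and uniform, and the scalar coefficients are arbitrary. The parameters $K$ and $L$ fix the cost per server, so the quantity to minimize is $N$.

Polynomial codes take the coefficients in (1) to be powers of an evaluation point. Then $N$ is the number of distinct entries of a degree table [2], [3]. The code $\mathsf{GASP}_{\rm big}$ of [2] uses at most $2KL+2T-1$ servers. Later codes use fewer when $T$ is small compared with $KL$. For large $T$ no improvement has been found, while the lower bounds have stayed close to $KL+2T$. For given $N$ and large $T$, the best download rate $KL/N$ was thus known only up to a factor of two. We remove this factor.

### A. Related Work

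D'Oliveira, El Rouayheb, Heinlein and Karpuk [3] introduced the family $\mathsf{GASP}_r$ and proved $N\ge KL+\max\{K,L\}+2T-1$ for degree tables. They established optimality when one of $K,L,T$ equals one, and checked some small cases by computer. Further constructions use roots of unity [4], algebraic curves [5] and other exponent patterns [4], [6]. Byrne, D'Oliveira and Tait [6] proved $N\ge KL+(KLT^2)^{1/3}$ for integer degree tables, and found their optimum asymptotically for $K=L=T$. For $T\ge KL$ their bound is below $KL+2T$.

Makkonen and Hollanti [7] formalized linear schemes and extended the bound of [3] to those with MDS masks. D'Oliveira et al. [8] dropped the MDS hypothesis, proved $N\ge\max\{KL+K+L,\,T+\max\{K,L\}\}$, and found the exact optimum for $T=1$. With unrestricted upload and long matrices, the optimal download rate is $1-2T/N$ [9].

Our method comes from the inverse theory of sumsets. For integers, the relevant result is the $3k-4$ theorem for two summands [10], [11], which [3] used to bound the entries of optimal tables. Couvreur and Zémor [12] proved a $3k-4$ theorem in function fields. Our Lemma 2 follows the hyperplane section method used there and in Castelnuovo theory.

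The main difficulty is that a general code does not come with a function field. In $\mathbb Z/p\mathbb Z$ the analogous problem is rectification [13]. For codes, Mirandola and Zémor [14] showed that MDS pairs with the smallest possible product are Reed–Solomon codes. In projective geometry, a conjecture of Eisenbud and Harris [15] predicts when points imposing few conditions on quadrics lie on a curve; see [16] for partial results. We do not prove that conjecture. Our Theorem 3 is a statement of the same kind, in which the number of points is a large constant times the dimension.

### B. Summary of Results

- **Exact optimum.** For $T\ge 10^9KL$, the minimum number of servers of a linear scheme is $2KL+2T-1$ (Theorem 1). We assume nothing about the masks beyond security.
- **Degree tables.** For integer degree tables, the same value is optimal as soon as $T\ge KL-\min\{K,L\}+2$ (Theorem 2).
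- **Structure.** Codes with a small product come from a curve outside a few coordinates (Theorem 3). On a curve, a small product is incompatible with decoding (Theorem 4).

## II. Main Results

Regard the coefficients in (1) as vectors in $\mathbb F^N$, multiplied coordinatewise, and put
$$\mathcal R=\operatorname{span}\{r_i\},\quad \mathcal A=\mathcal R+\operatorname{span}\{a_i\},\quad \mathcal S=\operatorname{span}\{s_j\},\quad \mathcal B=\mathcal S+\operatorname{span}\{b_j\}.$$

**Definition 1.** A linear scheme, with any number of masks, is *$T$-secure* if $\mathcal A|_I=\mathcal R|_I$ and $\mathcal B|_I=\mathcal S|_I$ for every set $I$ of at most $T$ servers. It is *decodable* if there are $\lambda_{ij}\in\mathbb F^N$ such that $A_iB_j=\sum_z\lambda_{ij}(z)\tilde A_z\tilde B_z$ for all values of the blocks and masks.

This is the model of [7], [8]. The first condition is equivalent to perfect secrecy [8, Theorem 2].

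**Theorem 1.** *Let $T\ge10^9KL$. Over any finite field, every $T$-secure decodable linear scheme satisfies*
$$N\ge 2KL+2T-1 .$$
*Equality is attained over every field with at least $3KL+2T-1$ elements.*

**Corollary 1.** *Suppose $N-2T\le10^{-9}T$. Over a sufficiently large field, a $T$-secure decodable linear scheme with $N$ servers exists if and only if $KL\le (N+1)/2-T$.*

When the colluding fraction is near one half, the optimal linear rate is therefore $\frac12-\frac TN+O(1/N)$. This is half the rate available with unrestricted upload.

We have not optimized the constant $10^9$, but the threshold must be linear in $KL$. For $K<T$, the code $\mathsf{COVER}_r$ of [6] uses $KL+Lr+(\lceil T/r\rceil-1)K+2T-1$ servers. With $r=\lfloor K/2\rfloor$, this is less than $2KL+2T-1$ whenever $K<T\le\lfloor K/2\rfloor\lceil L/2\rceil$. For integer degree tables we obtain a threshold within a factor of about four of this.

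**Theorem 2.** *If $T\ge KL-\min\{K,L\}+2$, the minimum number of distinct entries in a degree table is $2KL+2T-1$.*

Theorem 1 rests on the next two results. In them and in their proofs, $\mathbb F$ is algebraically closed, of any characteristic. For a nonzero finite-dimensional space $U$ of rational functions on a smooth projective curve, let $D_U$ be the least divisor with $U\subseteq\mathcal L(D_U)$, and put $\deg U=\deg D_U$.

**Theorem 3.** *Let $\Lambda,\mathcal A\subseteq\mathbb F^\Gamma$ be codes, let $k=\dim\Lambda\ge2$, and let $\tau$ be an integer. Assume that:*

1. *$\Lambda$ contains the all-one word and separates the points of $\Gamma$;*
2. *every nonzero word of $\Lambda$ or $\mathcal A$ has at most $\tau$ zeros;*
3. *$\dim\Lambda\mathcal A\le\min\{\tau,\ \dim\mathcal A+2k-3\}$;*
4. *$\dim\mathcal A\ge10^5k$ and $|\Gamma|\ge5000\tau$.*

*Then there are a set $G\subseteq\Gamma$ with $|\Gamma\setminus G|\le1004\tau$, a word $w\in\mathcal A$ with no zero in $G$, a smooth projective curve $C$ with distinct points $(P_z)_{z\in G}$, and spaces $\tilde\Lambda,\tilde{\mathcal A}\subseteq\mathbb F(C)$ with the following properties. The space $\tilde\Lambda$ contains $1$, generates $\mathbb F(C)$ and has degree at most $500k$. Evaluation at the points $P_z$ gives isomorphisms*
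$$\tilde\Lambda\to\Lambda|_G,\qquad \tilde{\mathcal A}\to w^{-1}\mathcal A|_G,\qquad \tilde\Lambda\tilde{\mathcal A}\to w^{-1}(\Lambda\mathcal A)|_G .$$

**Theorem 4.** *Let $\Lambda$ and $\mathcal R\subseteq\mathcal A$ be finite-dimensional subspaces of $\mathbb F(C)$. Suppose that $\Lambda$ contains $1$, generates $\mathbb F(C)$, and has dimension $k\ge2$ and degree $e$. If*
$$\dim\mathcal R\ge2e+2k\qquad\text{and}\qquad\dim\Lambda\mathcal A\le\dim\mathcal R+2k-2,$$
*then $\lambda\mathcal A\subseteq\Lambda\mathcal R$ for some nonzero $\lambda\in\Lambda$.*

## III. Notation

| Symbol | Meaning |
|---|---|
| $k$ | dimension of $\Lambda$, equal to $KL$ for a scheme |
| $\langle u,v\rangle$ | $\sum_z u(z)v(z)$ |
| $UW$, $U^i$ | span of all products; $i$-fold product of $U$ |
| $U\vert_I$ | restriction of a code to the coordinates $I$ |
| $U(-I)$ | words of $U$ that vanish on $I$ |
| $(u)_0$ | the effective divisor $\operatorname{div}(u)+D_U$, for $0\ne u\in U\subseteq\mathbb F(C)$ |

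The *weight* of a word is the size of its support. *Generic* means outside a proper Zariski closed subset. On a curve, we restrict a space $U$ to a divisor by viewing its elements as sections of $\mathcal O(D_U)$.

We use two lemmas built from standard arguments. Part (a) below is the Hopf lemma. Part (b) is Plünnecke's inequality with the proof of Petridis [17]; see [18] for algebras. Part (c) goes back to Flanders [19].

**Lemma 1.** *Let $\mathbb F$ be algebraically closed, and let $U,W$ be nonzero and finite-dimensional.*

*(a) If a bilinear map $U\times W\to Y$ has no zero divisors, then $\dim Y\ge\dim U+\dim W-1$.*

*(b) If $U,W$ lie in a commutative algebra, there is a nonzero $X\subseteq W$ such that $\mu=\dim UX/\dim X$ is at most $\dim UW/\dim W$, and $\dim U^iX\le\mu^i\dim X$ for all $i$.*

*(c) If $\varphi$ has maximal rank in a linear space of linear maps, then $\psi(\ker\varphi)\subseteq\operatorname{im}\varphi$ for every $\psi$ in that space.*

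*(d) If no word of a code has weight in $(\alpha,2\alpha]$, then the words of weight at most $\alpha$ are all supported on one set of size at most $\alpha$.*

**Lemma 2.** *Let $U,W\subseteq\mathbb F(C)$ be nonzero and finite-dimensional, and suppose that the ratios of elements of $U$ generate $\mathbb F(C)$. For generic $u\in U$, the divisor $Z=(u)_0$ consists of $\deg U$ distinct points, and*
$$\dim UW-\dim W\ \ge\ \dim (UW)|_Z\ \ge\ \min\{\deg U,\ \dim U+\dim W|_Z-2\}.$$

*Proofs.* See the Appendix. ∎

## IV. A Motivating Example: Degree Tables

View the exponents of a degree table as sets $\alpha,\beta\subset\mathbb Z$ of sizes $K+T$ and $L+T$. Let $\alpha_s\subset\alpha$ and $\beta_s\subset\beta$ be the two sets of $T$ mask exponents. Then $N=|\alpha+\beta|$, and the $KL$ useful entries lie outside both $\alpha+\beta_s$ and $\alpha_s+\beta$.

Write $\ell(X)=\max X-\min X$. We use Stanchescu's theorem [11, Corollary 2]. Let $d$ be the greatest common divisor of all differences within $X$ and within $Y$. If $|X+Y|<|X|+|Y|+\min\{|X|,|Y|\}-3$, then
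$$\ell(X)/d\le|X+Y|-|Y|\qquad\text{and}\qquad \ell(Y)/d\le|X+Y|-|X|.$$

*Proof of Theorem 2.* The table of $\mathsf{GASP}_{\rm big}$ has all its entries in $[0,2KL+2T-2]$, which gives the upper bound.

Suppose $N\le2KL+2T-2$. Then $|\alpha+\beta_s|\le N-KL<K+3T-3$, so Stanchescu's theorem applies. With $d_1$ the corresponding divisor,
$$\ell(\alpha)/d_1\le N-KL-T,\qquad \ell(\beta_s)/d_1\le KL+T-K-2<2(T-1).$$
The second inequality shows that $d_1$ is the greatest common divisor of the differences in $\beta_s$ alone.

Symmetrically, $\ell(\beta)/d_2\le N-KL-T$, where $d_2$ divides all differences in $\beta$ and is the greatest common divisor of the differences in $\alpha_s$. Hence $d_1$ and $d_2$ divide each other, and
$$N\le\frac{\ell(\alpha)+\ell(\beta)}{d_1}+1\le2(N-KL-T)+1.$$
This gives $N\ge2KL+2T-1$, a contradiction. ∎

For $K=L=2$ and $T=5$ we recover the value $17$, found by exhaustive search in [3]. The proof works because a small sumset forces small degrees. A general linear scheme has no degrees to begin with, so we must construct them.

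## V. From Schemes to Codes

**Proposition 1.** *Let $k=KL$, $4k\le t\le T$ and $\tau=t+2k$. Suppose that a $T$-secure decodable linear scheme has $N\le2T+2k-2$. Then $k\ge2$, and over the algebraic closure there are codes $\Lambda$ and $\mathcal R\subseteq\mathcal A$ on a set $\Gamma$, with $|\Gamma|\ge T$, such that:*

- *$\dim\Lambda=k$, and conditions 1 and 2 of Theorem 3 hold;*
- *$\dim\Lambda\mathcal A\le t+2k-2$;*
- *whenever $G\subseteq\Gamma$ and $|\Gamma\setminus G|\le T-4k$,*
$$\dim\mathcal R|_G\ge t\qquad\text{and}\qquad(\lambda\mathcal A)|_G\not\subseteq(\Lambda\mathcal R)|_G\ \text{ for all }0\ne\lambda\in\Lambda. \tag{2}$$

*Proof.* Extend scalars, and let $\Lambda$ be the span of the $\lambda_{ij}$. Decodability says that $\Lambda$ is orthogonal to $\mathcal A\mathcal S+\mathcal R\mathcal B$, and that $\langle\lambda_{ij},a_{i'}b_{j'}\rangle$ is $1$ if $(i,j)=(i',j')$ and $0$ otherwise. In particular $\dim\Lambda=k$. By security, we may modify $a_i$ and $b_j$ by masks so that they vanish on any $T$ prescribed servers. Thus:

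$(*)$ For all $0\neq\lambda\in\Lambda$ and all sets $I,J$ of at most $T$ servers, there are $a\in\mathcal A(-I)$ and $b\in\mathcal B(-J)$ with $\langle\lambda,ab\rangle\ne0$.

Every nonzero $\lambda$ therefore has weight greater than $2T$. It follows that $k\ge2$ and that $\lambda$ has at most $2k-3$ zeros.

Discard the servers at which all of $\Lambda$ vanishes. Divide $\Lambda$ by one of its words of full support, and multiply $\mathcal B$ and $\mathcal S$ by that word. Now $1\in\Lambda$.

*Shortening.* Fix a set $I$ of $T-t$ servers, and let $\Gamma_0$ be its complement. View $\mathcal A_0=\mathcal A(-I)$ and $\mathcal R_0=\mathcal R(-I)$ as codes on $\Gamma_0$. They agree on every set of at most $t$ coordinates.

We use the following observation. If codes $U\subsetneq U'$ agree on every set of at most $t$ coordinates, then $\dim U\ge t$. Otherwise, an information set of a code $U+\mathbb Fu$ with $u\in U'\setminus U$ would distinguish them.

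Let $E\subseteq\Gamma_0$ with $|E|\le T$, and put $G=\Gamma_0\setminus E$. By $(*)$ with $J=E$, we have $(\lambda\mathcal A_0)|_G\not\subseteq(\Lambda\mathcal R_0)|_G$ for all $\lambda\neq0$. In particular $\mathcal R_0|_G\ne\mathcal A_0|_G$, so $\dim\mathcal R_0|_G\ge t$.

Similarly $\mathcal S|_{\Gamma_0}\ne\mathcal B|_{\Gamma_0}$, so $\dim\mathcal S|_{\Gamma_0}\ge T$. Since $\Lambda\mathcal A_0$ is orthogonal to $\mathcal S$,
$$\dim\Lambda\mathcal A_0\le|\Gamma_0|-T\le t+2k-2. \tag{3}$$

*Words of small weight.* With $E$ and $G$ as above, choose a set $I'\subseteq G$ of size $t$ on which $\mathcal A_0$ has full rank. A generic $a\in\mathcal A_0(-I')$ has the largest possible support. By $(*)$ applied to $I\cup I'$ and $E$, the space $(\Lambda a)|_G$ has dimension $k$. It vanishes on $I'$, so $\dim(\Lambda\mathcal A_0)|_G\ge t+k$. By (3), the words of $\Lambda\mathcal A_0$ supported in $E$ form a space of dimension at most $k-2$.

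If some $u\in\mathcal A_0$ had weight in $[2k-2,T]$, then $\Lambda u$ would be such a space of dimension $k$. So no such $u$ exists. By Lemma 1(d), the words of $\mathcal A_0$ of weight at most $T$ are supported on one set $E_0$ with $|E_0|\le2k-3$. All other words have fewer than $|\Gamma_0|-T\le\tau$ zeros.

*Repeated points.* The code $\Lambda$ maps the servers to $\mathbb A^{k-1}$. Any $k-1$ points lie on a hyperplane, and a hyperplane contains at most $2k-3$ servers. Hence at most $k-2$ points are repeated, and the set $E_1$ of servers at these points has size at most $2k-3$.

Restricting $\Lambda,\mathcal R_0,\mathcal A_0$ to $\Gamma=\Gamma_0\setminus(E_0\cup E_1)$ gives the required codes. Indeed, $|\Gamma_0|>T+t$ and $|E_0\cup E_1|<4k\le t$. ∎

## VI. From Codes to Curves

In this section we prove Theorem 3. Put $n=k-1$. We delete points several times and keep calling the remaining set $\Gamma$. It will always have more than $3000\tau$ points. In particular, the product of two words that each have at most $\tau$ zeros is nonzero.

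### A. The Powers of $\Lambda$

**Lemma 3.** *After deleting at most $\tau$ points, the following holds for every $i\le10^4$. Each nonzero word of $\Lambda^i$ has at most $\tau$ zeros, and $in\le\dim\Lambda^i-1\le3in$.*

*Proof.* Apply Lemma 1(b) to $\Lambda$ and $\mathcal A$. We get $X\subseteq\mathcal A$ with $\mu\le1+2n/\dim\mathcal A$. Lemma 1(a) gives $(\mu-1)\dim X\ge n$, so $\dim X\ge\frac12\dim\mathcal A\ge5\cdot10^4n$. For $i\le10^4$ we have $\mu^i\le\exp(0.2)<3/2$, and hence
$$\dim\Lambda^iX-\dim X\le i\mu^{i}(\mu-1)\dim X\le3in<\dim X. \tag{4}$$

Let $u\in\Lambda^{10^4}$. By (4), there is a nonzero $x\in X$ with $ux\in X$. If $ux=0$, then $u$ has weight at most $\tau$. Otherwise $u$ has at most $\tau$ zeros. By Lemma 1(d), deleting at most $\tau$ points removes all words of the first kind.

Restriction to the remaining points is injective on $X$ and preserves (4). Lemma 1(a) applied to $\Lambda^i\times X$ now gives the upper bound. Applied repeatedly to $\Lambda\times\Lambda^{i-1}$, it gives the lower bound. ∎

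Put $H(i)=\dim\Lambda^i-1$. Some $j\in\{1,3,9,27\}$ satisfies $H(3j)<4H(j)$, since otherwise $H(81)\ge256n>3\cdot81n$. Fix such a $j$, and set
$$V=\Lambda^j,\qquad m=\dim V-1\le81n,\qquad h(i)=\dim V^i .$$
For $i\le302$, nonzero words of $V^i$ have at most $\tau$ zeros. By Lemma 3 and Lemma 1(a),
$$im\le h(i)-1\le3im\quad(i\le302),\qquad h(3)\le4m. \tag{5}$$

We use $V$ to identify $\Gamma$ with a set of distinct points of $\mathbb A^m$. Let $\mathcal P_i$ be the space of polynomials of degree at most $i$, and let $\mathcal J_i\subseteq\mathcal P_i$ consist of those that vanish on $\Gamma$. Thus $V^i=\mathcal P_i/\mathcal J_i$.

### B. A Curve Through Almost Every Point

On a smooth curve, a function that vanishes at a point can be divided by a local parameter. We show that this is possible on $\Gamma$, using only words of bounded degree.

**Definition 2.** A point $z\in\Gamma$ is *good* if there are a nonzero $\theta\in V(-z)$ and a word $\sigma\in V^3$ such that $\sigma(z)\ne0$ and $\sigma V(-z)\subseteq\theta V^3$.

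**Lemma 4.** *All but at most $\tau$ points of $\Gamma$ are good.*

*Proof.* Any set of more than $\tau$ points contains a set $Z$ of $m$ points on which $V$ has full rank. It suffices to find a good point in $Z$.

Write $V(-Z)=\mathbb F\theta$. By (5), the space $Y=V^3(-Z)/\theta V^2$ has dimension $h(3)-m-h(2)\le m-1$. Each $\kappa\in V^2(-Z)$ defines a map $V\to Y$ by multiplication. Choose $\kappa$ for which this map has maximal rank. Its kernel has dimension at least two, so it contains some $f\notin\mathbb F\theta$. Thus $f\kappa\in\theta V^2$, and $f(z)\ne0$ for some $z\in Z$.

By Lemma 1(c), $fV^2(-Z)\subseteq\kappa V+\theta V^2$. Multiplying by $f$ gives
$$f^2V^2(-Z)\subseteq\theta V^3.$$
Choose $s\in V$ that is nonzero at $z$ and vanishes on $Z\setminus\{z\}$. Then $sV(-z)\subseteq V^2(-Z)$, so $\sigma=f^2s$ shows that $z$ is good. ∎

Let $z$ be good. Choose affine coordinates $y_1=\theta,y_2,\dots,y_m$ centered at $z$, and represent $\sigma$ by a polynomial in $\mathcal P_3$. There are $g_1=\sigma,g_2,\dots,g_m\in\mathcal P_3$ with
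$$Q_a:=\sigma y_a-y_1g_a\in\mathcal J_4 .$$
The linear part of $Q_a$ at $z$ is $\sigma(z)y_a-g_a(z)y_1$. Hence the zero set of $Q_2,\dots,Q_m$ is smooth of dimension one at $z$, with local parameter $y_1$. Let $C_z\subseteq\mathbb A^m$ be its irreducible component through $z$.

The word $y_1(y_bg_a-y_ag_b)$ is zero on $\Gamma$, and $y_1$ is a nonzero word. Therefore
$$y_bg_a-y_ag_b\in\mathcal J_4\qquad\text{for all }a,b. \tag{6}$$

So far, $C_z$ satisfies only $m-1$ of the equations of $\Gamma$. The next lemma shows that it usually satisfies all those of low degree.

**Lemma 5.** *For all but at most $82\tau$ good points $z$, every polynomial in $\mathcal J_{300}$ vanishes on $C_z$.*

*Proof.* Let $\Gamma'$ be the set of good points where this fails. We may assume $|\Gamma'|>\tau$. For $z\in\Gamma'$, let $\nu_z\ge1$ be the least order at $z$ of an element of $\mathcal J_{300}$ restricted to $C_z$. Put
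$$\mathcal O=\prod_{z\in\Gamma'}\mathcal O_{C_z,z}/\mathfrak m_z^{\nu_z},$$
and let $\pi$ be the natural map from the polynomial ring to $\mathcal O$. It kills the ideal generated by $\mathcal J_{300}$.

We claim that, for each $z\in\Gamma'$, the space $\pi(\mathcal P_{302})$ contains a nonzero element supported only at $z$. Choose $\rho\in\mathcal J_{300}$ of order $\nu_z$. In the coordinates at $z$, write $\rho=\sum_ay_a\rho_a$ with $\rho_a\in\mathcal P_{299}$, and put $\rho'=\sum_ag_a\rho_a\in\mathcal P_{302}$. Then
$$\sigma\rho-y_1\rho'=\sum_a\rho_aQ_a ,$$
so $\rho'$ has order $\nu_z-1$ on $C_z$. Thus $\pi(\rho')$ is nonzero at $z$. On the other hand, for every $b$,
$$y_b\rho'=g_b\rho+\sum_a\rho_a(y_bg_a-y_ag_b).$$
By (6), $\pi(y_b)\pi(\rho')=0$. At any other point of $\Gamma'$ some $y_b$ is a unit, so $\pi(\rho')$ vanishes there. This proves the claim.

Let $U=\pi(\mathcal P_{150})$. Since $|\Gamma'|>\tau$, we have $U\cong V^{150}$. By (5), $\dim U^2\le h(300)\le6\dim U$. Lemma 1(b) gives a nonzero $x\in U$ with
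$$\dim xU^3\le6^3h(150)\le10^5m.$$
The element $x$ is a unit at all but at most $\tau$ points of $\Gamma'$. By the claim, $xU^3$ contains a nonzero element supported at each such point alone. These elements are linearly independent, so $|\Gamma'|\le\tau+10^5m$. Finally, $10^5m\le81\cdot10^5k\le81\tau$. ∎

### C. One Curve Suffices

Let $\Gamma_\infty$ be the set of good points $z$ for which $\mathcal J_{300}$ vanishes on $C_z$. Then $|\Gamma_\infty|>\tau$. For nonempty $S\subseteq\Gamma_\infty$, put $C_S=\bigcup_{z\in S}C_z$. The words of $V^{300}$ define functions on $C_S$.

**Lemma 6.** *There is an irreducible curve in $\mathbb A^m$, of degree less than $6m$, that contains all but at most $2\tau$ points of $\Gamma$.*

*Proof. Step 1: if a nonzero word of $V^{15}$ vanishes on $C_S$, then $C_S$ lies in a hyperplane.*

By (5), $h(300)-h(150)\le750m$. So some $i\in\{165,180,\dots,300\}$ has $h(i)-h(i-15)\le75m$. The multiples of the given word in $V^i$ form a space of dimension $h(i-15)$, and hence
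$$\dim V^i|_{C_S}\le75m. \tag{7}$$

Suppose that $C_S$ lies in no hyperplane. Choose generic $u,u'\in V$, and let $Z,Z'$ be their zero divisors on the disjoint union of the smooth projective models of the components of $C_S$. An element of $V$ that vanishes on both is, on each component, proportional to both $u$ and $u'$. It is therefore zero. So we may assume $\dim V|_Z\ge(m+1)/2$.

Some element of $V$ is invertible on $Z$, so $\dim V^l|_Z\ge(m+1)/2$ for all $l\ge1$. The kernel of restriction to $Z$ contains $uV^{l-1}|_{C_S}$, and multiplication by $u$ is injective. Thus $\dim V^l|_{C_S}$ grows by at least $(m+1)/2$ at each step. This gives $\dim V^i|_{C_S}\ge i(m+1)/2>75m$, contradicting (7).

*Step 2: $V^{15}$ restricts injectively to some $C_z$ with $z\in\Gamma_\infty$.*

Otherwise every such $C_z$ lies in a hyperplane, by Step 1. If $C_S$ and $C_z$ lie in hyperplanes, the product of the two equations is a nonzero word of $V^2$ vanishing on their union. By Step 1, the union lies in a hyperplane. By induction, so does $\Gamma_\infty$. This is impossible because $|\Gamma_\infty|>\tau$.

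Fix such a curve $C_*$. Regard $V$ as a space of functions on its smooth projective model, and put $d=\deg V$, which is the degree of $C_*$.

*Step 3: $d<6m$.*

This is clear for $m=1$, so let $m\ge2$. For a generic hyperplane section $Z$, Lemma 2 gives inductively $\dim V^l|_Z\ge\min\{d,\,l(m-1)+1\}$. It also gives
$$\sum_{l=1}^{24}\dim V^l|_Z\le h(24)-1\le72m .$$
If $d\ge6m$, each of the thirteen terms with $l\ge12$ is at least $6m$, a contradiction.

*Step 4: at most $\tau$ good points lie outside $C_*$.*

Let $z\notin C_*$ be good, with data $\theta_z,\sigma_z,y_a,g_a$ as above. On $C_*$ we have
$$u_z:=\sigma_z/\theta_z=g_a/y_a\qquad\text{for all }a .$$
The linear system $V(-z)$ has no base point on the smooth model of $C_*$, so $u_z\in\mathcal L(2D_V)$. This space has dimension at most $2d+1<h(12)$.

Suppose that more than $\tau$ good points lie outside $C_*$. They contain a set $S$ of $h(12)$ points on which $V^{12}$ has full rank. The functions $u_z$ for $z\in S$ are linearly dependent, so some $u_z$ is a combination of the others.

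Choose $p\in\mathcal P_{12}$ that is nonzero at $z$ and vanishes on $S\setminus\{z\}$. For $z'\in S\setminus\{z\}$, write $p=\sum_a y_ap_a$ in the coordinates at $z'$, with $p_a\in\mathcal P_{11}$. Then $u_{z'}p=\sum_a g_ap_a\in V^{14}$. Hence $u_zp\in V^{14}$, which means that $\sigma_zp=\theta_zv$ on $C_*$ for some $v\in V^{14}$.

By Step 2, this identity also holds on $\Gamma$. At $z$ its right side vanishes and its left side does not, a contradiction. Together with Lemma 4, this proves the lemma. ∎

### D. Lifting $\mathcal A$ to the Curve

*Proof of Theorem 3.* Since $\Lambda\subseteq V$, we can project the curve of Lemma 6 to the coordinates given by $\Lambda$. The points of $\Gamma$ remain distinct. Let $C$ be the smooth projective model of the image, and let $\tilde\Lambda$ be the space of affine-linear functions on it. Its degree $e$ is at most $6m\le500k$.

Delete the points outside the curve, and choose a point $P_z\in C$ above each remaining $z$. No $P_z$ lies in the support of $D_{\tilde\Lambda}$, and we may identify $\tilde\Lambda$ with $\Lambda$. Next choose a nonzero $w\in\mathcal A$, delete its zeros, and divide $\mathcal A$ by $w$. Now $1\in\mathcal A$, and at most $4\tau$ points have been deleted in total.

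Consider pairs $(f,u)\in\mathbb F(C)\times\mathbb F^\Gamma$, multiplied componentwise. The *defect* of a finite-dimensional space of pairs is the least effective divisor $D$ such that every pair $(f,u)$ in the space satisfies

- $f\in\mathcal L(D)$, and
- $f(P_z)=u(z)$ for all $P_z$ outside the support of $D$.

So the defect records poles and disagreements. A generic pair has the same defect as the whole space. If a pair $(f,0)$ has a defect of degree less than $|\Gamma|/2$, then $f=0$, since otherwise $f$ would have more zeros than poles.

Let $\hat\Lambda=\{(\lambda,\lambda):\lambda\in\Lambda\}$. If $\hat U$ has defect $D$, then $\hat\Lambda\hat U$ has defect at most $D+D_{\tilde\Lambda}$.

*Building the lift.* We construct spaces of pairs $\hat U_1=\mathbb F(1,1)\subset\hat U_2\subset\cdots$. Each $\hat U_s$ projects isomorphically onto a subspace $U_s\subseteq\mathcal A$. Let $D_s$ be its defect.

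Suppose $U_s\ne\mathcal A$. Lemma 1(a) gives $\dim\Lambda U_s\ge\dim U_s+k-1$, so
$$\dim(\Lambda\mathcal A/\Lambda U_s)\le\dim(\mathcal A/U_s)+k-2.$$
By Lemma 1(a) again, there are $0\ne\lambda\in\Lambda$ and $a\in\mathcal A\setminus U_s$ with $\lambda a\in\Lambda U_s$. Choose a pair $(g,\lambda a)\in\hat\Lambda\hat U_s$, and adjoin $(g/\lambda,a)$ to $\hat U_s$. Then $D_s\le D_{s+1}\le D_s+(\lambda)_0$. In particular, each step raises the degree of the defect by at most $e$.

*A large increase in defect costs $k$ dimensions.* We claim that
$$\deg D_{s'}>\deg D_s+e\quad\Longrightarrow\quad\dim\hat\Lambda\hat U_{s'}\ge\dim\hat\Lambda\hat U_s+k. \tag{8}$$
Take a generic $(f,u)\in\hat U_{s'}$ and any nonzero $\lambda\in\Lambda$. At some point $P$, the coefficient of $D_{s'}$ exceeds that of $D_s+(\lambda)_0$. There are two cases.

- If $f$ has a pole at $P$, then $\lambda f\notin\mathcal L(D_s+D_{\tilde\Lambda})$.
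- Otherwise $P=P_z$ lies outside $D_s+D_{\tilde\Lambda}$, with $f(P_z)\ne u(z)$ and $\lambda(z)\neq0$.

In both cases $(\lambda f,\lambda u)\notin\hat\Lambda\hat U_s$. This proves (8).

*Bounding the defect.* We show by induction that $\deg D_s\le2e\tau/k\le1000\tau$. By the bound for $s-1$, the defect of $\hat\Lambda\hat U_s$ has degree at most $1000\tau+2e<|\Gamma|/2$. So $\hat\Lambda\hat U_s$ projects injectively into $\Lambda\mathcal A$, and its dimension is at most $\tau$.

Mark the index $1$. Then repeatedly mark the first index at which the degree of the defect exceeds its value at the last mark by more than $e$. Between consecutive marks the degree grows by at most $2e$. By (8), there are at most $\tau/k$ marks up to $s$. Hence $\deg D_s\le2e\tau/k$.

When $U_s=\mathcal A$, let $\tilde{\mathcal A}$ be the space of first components of $\hat U_s$, and let $G$ consist of the $z$ with $P_z$ outside $D_s$. At most $1004\tau$ of the original points are missing from $G$. The three evaluation maps in the theorem are surjective by construction. They are injective because the functions involved have at most $1000\tau+e<|G|$ poles. ∎

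## VII. Decoding on a Curve

*Proof of Theorem 4.* We may assume $\mathcal R\ne\mathcal A$. Put $r=\dim\mathcal R$ and $d=\deg\mathcal A$. Then $d\ge\dim\mathcal A-1\ge r>e$.

*The degree of $\mathcal A$.* Since $\dim\Lambda\mathcal A<2\dim\mathcal A$, we have $\mathcal A\cap\lambda\mathcal A\ne0$ for every nonzero $\lambda\in\Lambda$. So the ratios of elements of $\mathcal A$ generate $\mathbb F(C)$. Apply Lemma 2 with $U=\mathcal A$ and $W=\Lambda$. As $d>e$, the space $\Lambda$ restricts injectively to $Z$, and we get
$$r+2k-2\ge\dim\Lambda\mathcal A\ge k+\min\{d,\ \dim\mathcal A+k-2\}.$$
Since $\dim\mathcal A>r$, this forces $d\le r+k-2$. Hence
$$\dim\mathcal L(D_{\mathcal A})/\mathcal R\le k-1. \tag{9}$$
Also $\dim\mathcal L(D_{\mathcal A})\ge r+1>d/2+1$. By Clifford's theorem $D_{\mathcal A}$ is nonspecial, and Riemann–Roch shows that the genus $\gamma$ of $C$ is at most $k-2$.

*Supports of functionals.* Let $M=D_{\mathcal A}+D_\Lambda$. Say that a linear functional on $\mathcal L(M)$ is *supported on* an effective divisor $D$ if it vanishes on $\mathcal L(M-D)$.

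If $\deg D\le3e$, then $\deg(M-D)\ge r-2e>2\gamma-2$. So whenever $\max(D,D')$ has degree at most $3e$, Riemann–Roch gives
$$\mathcal L(M-D)+\mathcal L(M-D')=\mathcal L(M-\min(D,D')). \tag{10}$$
A functional supported on both $D$ and $D'$ is then supported on their minimum.

Let $\mathcal H$ be the space of functionals on $\mathcal L(M)$ that vanish on $\Lambda\mathcal R$. Each $\eta\in\mathcal H$ defines a linear map
$$\Lambda\to(\mathcal L(D_{\mathcal A})/\mathcal R)^*,\qquad \lambda\mapsto\eta(\lambda\,\cdot\,).$$
By (9), this map has a nonzero $\lambda$ in its kernel. Since $\lambda\mathcal L(D_{\mathcal A})=\mathcal L(M-(\lambda)_0)$, the functional $\eta$ is supported on $(\lambda)_0$, which has degree $e$.

Let $D_\eta$ be a supporting divisor of least degree. By (10), $D_\eta\le D$ for every supporting divisor $D$ of degree at most $2e$.

*A common support.* Choose $\eta\in\mathcal H$ with $\deg D_\eta$ maximal. Let $\eta'\in\mathcal H$ and $D=\max(D_\eta,D_{\eta'})$. Both functionals are supported on $D$. For each point $P$ of $D$, at least one of them is not supported on $D-P$.

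A generic combination $\eta''$ of the two is therefore supported on $D$ but on no $D-P$. Thus $D_{\eta''}=D$. By maximality $D=D_\eta$, so $D_{\eta'}\le D_\eta$.

Finally, choose $\lambda\ne0$ such that $\eta$ is supported on $(\lambda)_0$. Then $D_\eta\le(\lambda)_0$, so every element of $\mathcal H$ vanishes on $\lambda\mathcal L(D_{\mathcal A})$. Therefore $\lambda\mathcal A\subseteq\Lambda\mathcal R$. ∎

## VIII. The Optimal Number of Servers

*Proof of Theorem 1.* Suppose that a scheme has $N\le2KL+2T-2$. Apply Proposition 1 with $t=10^5k$, so that $\tau=(10^5+2)k$. By (2), $\dim\mathcal A\ge t+1$, and hence $\dim\Lambda\mathcal A\le\dim\mathcal A+2k-3$. Also $|\Gamma|\ge T\ge5000\tau$. All hypotheses of Theorem 3 hold.

The set $G$ given by Theorem 3 omits at most $1004\tau\le T-4k$ points, so (2) applies to it. Let $\tilde{\mathcal R}\subseteq\tilde{\mathcal A}$ be the preimage of $w^{-1}\mathcal R|_G$. Then
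$$\dim\tilde{\mathcal R}\ge t\ge2\deg\tilde\Lambda+2k,\qquad\dim\tilde\Lambda\tilde{\mathcal A}\le t+2k-2\le\dim\tilde{\mathcal R}+2k-2.$$
Theorem 4 gives a nonzero $\lambda\in\tilde\Lambda$ with $\lambda\tilde{\mathcal A}\subseteq\tilde\Lambda\tilde{\mathcal R}$. Evaluating on $G$ contradicts (2).

The value $2KL+2T-1$ is attained by $\mathsf{GASP}_{\rm big}$ over large fields. For the stated field size we use Lagrange coding [20]. Choose $KL$ elements $\omega_{ij}$ and $2KL+2T-1$ evaluation points, all distinct. Let $f_0,g_0$ have degree less than $KL$, with $f_0(\omega_{ij})=A_i$ and $g_0(\omega_{ij})=B_j$. With $\Pi(x)=\prod_{i,j}(x-\omega_{ij})$, send the evaluations of
$$f=f_0+\Pi\sum_{i=1}^TR_ix^{i-1},\qquad g=g_0+\Pi\sum_{j=1}^TS_jx^{j-1}.$$
Any $T$ shares are uniform. The product $fg$ has degree at most $2KL+2T-2$ and takes the value $A_iB_j$ at $\omega_{ij}$. ∎

*Proof of Corollary 1.* Property $(*)$ holds for every $T$-secure decodable scheme, so $\Lambda$ has minimum distance greater than $2T$. The Singleton bound gives $KL\le N-2T\le10^{-9}T$, and Theorem 1 applies. The Lagrange scheme gives the converse implication. ∎

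**Remark 1.** The lower bound uses only the orthogonality relations for $\Lambda$ and property $(*)$. Hence $N\ge2T+2k-1$ holds, for $T\ge10^9k$, for linear schemes computing any bilinear map with $k$ linearly independent outputs. This includes the grid partitioning.

**Remark 2.** Theorem 1 concerns schemes of the form (1). It makes no claim about nonlinear schemes, or about schemes in which a server receives several coded sub-blocks of each matrix. Within the linear model, the exact optimum for smaller $T$ remains open in general. Theorem 2 suggests that the formula $2KL+2T-1$ already holds from about $T=KL$ onward.

## Appendix

### Proofs for Section III

*Proof of Lemma 1.* (a) The Segre variety in $\mathbb P(U\otimes W)$ has dimension $\dim U+\dim W-2$. It is disjoint from the projectivized kernel of $U\otimes W\to Y$, whose codimension is at most $\dim Y$.

(b) Choose a nonzero $X\subseteq W$ minimizing $\mu=\dim UX/\dim X$. We show by induction on $\dim Y$ that $\dim UXY\le\mu\dim XY$ for every finite-dimensional subspace $Y$.

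Write $Y=Y'+\mathbb Fy$, and let $X_0=\{x\in X:xy\in XY'\}$. Then $\dim XY-\dim XY'=\dim X-\dim X_0$. Multiplication by $y$ maps $UX/UX_0$ onto $UXY/UXY'$. By minimality of $\mu$,
$$\dim UXY-\dim UXY'\le\dim UX-\dim UX_0\le\mu(\dim X-\dim X_0).$$
This completes the induction. Now take $Y=U^{i-1}$.

(c) Suppose $v\in\ker\varphi$ and $\psi(v)\notin\operatorname{im}\varphi$. Let $\varphi(v_1),\dots,\varphi(v_r)$ be a basis of the image. For all but finitely many scalars $s$, the map $\varphi+s\psi$ sends $v_1,\dots,v_r,v$ to independent vectors. This contradicts maximality.

(d) A sum of two words of weight at most $\alpha$ has weight at most $2\alpha$, hence at most $\alpha$. So these words form a subspace. The support of a generic element contains the supports of all the others. ∎

*Proof of Lemma 2.* The space $U$ maps $C$ birationally onto its image, so a generic hyperplane section $Z$ consists of $\deg U$ distinct points. The first inequality holds because $uW$ lies in the kernel of restriction to $Z$.

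For the second, we use Kneser's theorem for codes [14, Theorem 3.3]. If $U',W'$ are codes whose product has full support and is a direct sum of $b$ indecomposable codes with disjoint supports, then
$$\dim U'W'\ge\dim U'+\dim W'-b.$$

We may assume $\deg U\ge2$. Take $u$ to be the generic point of $U$, and work over the algebraic closure of its field of definition. Consider the triples $(P,P',u)$ in which $P,P'\in C$ have distinct images and both lie in $(u)_0$. They form a vector bundle over an open subset of $C\times C$, and hence an irreducible variety. So the Galois group acts $2$-transitively on $Z$.

The Galois group preserves the partition of $Z$ into the supports of the indecomposable summands of $(UW)|_Z$. This partition therefore consists of singletons or has a single part. In the first case, $(UW)|_Z$ has dimension $\deg U$. In the second case $b=1$, and Kneser's theorem applies with $\dim U|_Z=\dim U-1$. The dimensions involved keep their generic values on a dense open subset of $U$. ∎
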